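\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{setting*}{Switching, Asymptotically Linear}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the stability theorems for randomly switching
stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic reaction networks are Markov chain models for the molecule counts
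of a chemical system. Cappelletti, Howells and Xu studied networks with
asymptotically linear drift that switch at random among finitely many
environments. They proved four theorems, giving matrix conditions for
exponential convergence and for evanescence under fast and under slow
switching. We give a short proof of all four, with the original hypotheses and
conclusions. The main step is a Lyapunov inequality for evanescence which holds
at every state, so that no analysis of reachable states is needed. It also
gives a lower bound on the probability of escape to infinity.
\end{abstract}

\section{Introduction}

A chemical reaction network (CRN) lists finitely many species and the reactions
that convert them into one another. When molecules are few, their counts are
usually modeled by a continuous-time Markov chain. The parameters of this chain
depend on surroundings that may themselves fluctuate, and a natural model lets a
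second, finite Markov chain choose which of several networks is running. We
multiply the rates of this environment chain by $\kappa>0$ and ask how the
long-term behavior depends on $\kappa$.

For randomly switched linear differential equations, changing $\kappa$ alone can
destroy stability \cite{BLMZ}. The fast and slow limits of the growth rate of
cooperative linear systems are studied in \cite{BLSS,MSS}. For stochastic CRNs
in a random environment, conditions for positive recurrence appear in
\cite{CPW}. Cappelletti, Howells and Xu \cite{CHX} then proved four theorems for
networks with asymptotically linear drift. Roughly, under fast switching the
process inherits stability or instability from the averaged network, and under
slow switching it inherits them from the individual networks. The later papers
\cite{WKJ,Xu} treat linear networks in a fixed environment, and we know of no
other proof of the switching theorems.

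Here we reprove the four theorems in full. Our Theorems \ref{thm:fast-rec},
\ref{thm:slow-rec}, \ref{thm:fast-trans} and \ref{thm:slow-trans} are Theorems
4, 8, 10 and 16 of \cite{CHX}. Apart from textbook facts about Markov chains and
martingales, we use only two Foster--Lyapunov criteria of Meyn and Tweedie
\cite{MT}, which are stated in the Appendix.

Most of the saving is in the instability theorems. The proof in \cite{CHX} shows
that a bounded function of a weighted molecule count has drift of the right sign
once that count is large (Lemma 14 there). It must then show that large counts
can be reached, which takes a perturbation of the weights and a separate
construction of paths (Lemmas 13 and 15). Finally it passes from transience to
evanescence (Proposition 1). The drift estimate is carried out a second time for
slow switching.

Two observations remove these steps. First, for any $\kappa$, the
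Cauchy--Schwarz inequality bounds the contribution of the switches by a linear
function of the counts. Second, the only error term left is quadratic in the
weights, while the main term is linear in them. After the weights are scaled
down, the drift therefore has the right sign at \emph{every} state. There is no
exceptional set to get out of, and supermartingale convergence gives evanescence
directly. The resulting condition differs from the condition for stability only
in a sign and an exponent, so a single limit computation serves for both.

For the stability theorems, our drift computation is that of \cite{CHX}. What is
shorter is the treatment of reducible chains. Theorem 48 of \cite{CHX} builds an
auxiliary irreducible chain and invokes further results on its return times. We
instead add a bounded term to the Lyapunov function.

Several ingredients come from earlier work. We take from \cite{CHX} the form of
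both Lyapunov functions, and the idea of correcting the weights at order
$1/\kappa$ by solving a Poisson equation. Such corrections are the classical
perturbed test function method \cite{BP}; see \cite{Shao} for the use of the
Poisson equation with switching diffusions. Linear Lyapunov functions for CRNs
appear in \cite{GBK}. Matrix criteria in which a positive exponent gives
recurrence and a negative one gives transience are known for one-dimensional
switching diffusions \cite{HS}. Proving transience with a bounded superharmonic
function goes back to Foster \cite{Foster}, and the arguments in our Appendix
use only standard devices.

The rest of this section fixes the notation and the model. Sections
\ref{sec:rec} and \ref{sec:trans} prove the stability and instability theorems,
using two general facts about Markov chains that are proved in the Appendix.
Sections \ref{sec:ex} and \ref{sec:inter} contain brief complements which the
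four theorems do not depend on.

\subsection{Notation and Terminology}

We write $[n]=\{1,\dots,n\}$, $\|x\|$ for the $\ell^1$ norm, $e_m$ for the
$m$-th unit vector, and $\supp(x)=\{m:x_m\ne0\}$. A vector to the left of a
matrix is read as a row.

For the basic theory of continuous-time Markov chains we refer to \cite{Norris}.
A chain is \emph{exponentially ergodic} if it has a unique stationary
distribution $\pi$ and
$\|P_t(z,\cdot)-\pi\|_{\mathrm{TV}}\le f(z)e^{-\eta t}$ for all $z$ and $t$,
with some $\eta>0$ and some finite function $f$. Let $\tau$ be the first time at
which the chain is in a closed communicating class. Following \cite{CHX}, the
chain \emph{converges exponentially fast} if
\begin{enumerate}
\item its restriction to each closed communicating class is exponentially
ergodic, and
\item there is $\gamma>0$ such that $\E_z[e^{\gamma\tau}]<\infty$ for all states
$z$.
\end{enumerate}
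A state is \emph{evanescent} if the norm of the chain started there tends to
infinity with positive probability.

A CRN on $d$ species is a finite set of reactions $y\to y'$ with
$y,y'\in\ZZ^d_{\ge0}$. In state $x\in\ZZ^d_{\ge0}$, the reaction $y\to y'$ moves
the chain to $x+y'-y$ at a rate $\lambda_{y\to y'}(x)\ge0$, which vanishes if
this point is outside $\ZZ^d_{\ge0}$. The CRN is \emph{at-most-monomolecular} if
every source $y$ is $0$ or a unit vector. For such a CRN, \emph{mass-action
kinetics} means that each reaction $0\to y'$ has a constant rate and each
reaction $e_m\to y'$ has rate a constant times $x_m$.

\subsection{Setting}

The model is that of \cite{CHX}.

\begin{setting*}[SAL]
For each $i\in[n]$ we are given a CRN $\cR_i$ on $d$ species, with rates
$\lambda_{i,y\to y'}$, and a $d\times d$ matrix $M_i$ such that
\begin{equation}\label{eq:drift}
\sum_{y\to y'\in\cR_i}\lambda_{i,y\to y'}(x)\,(y'-y)=M_ix+o(\|x\|)
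\qquad\text{as }\|x\|\to\infty.
\end{equation}
We are also given an irreducible rate matrix $Q=(q_{ij})$ on $[n]$, with
stationary distribution $w$, and we put $M=\sum_iw_iM_i$. For $\kappa>0$, the
\emph{mixed process} $Z_\kappa=(X,J)$ is the chain on $\ZZ^d_{\ge0}\times[n]$
with generator
\[
\cL_\kappa f(x,i)=\sum_{y\to y'\in\cR_i}\lambda_{i,y\to y'}(x)
\bigl(f(x+y'-y,i)-f(x,i)\bigr)+\kappa\sum_{j=1}^nq_{ij}f(x,j).
\]
\end{setting*}

Sums over $j$ always include $j=i$, so that $\sum_jq_{ij}=0$. By
\eqref{eq:drift}, the function $V(x,i)=1+\|x\|$ satisfies $\cL_\kappa V\le CV$
for some constant $C$. Hence $Z_\kappa$ is non-explosive, by the first criterion
quoted in the Appendix.

By \emph{weights on} a nonempty set $I\subseteq[d]$ we mean vectors
$\varphi^1,\dots,\varphi^n\in\RR^d_{\ge0}$, each with support exactly $I$. Given
weights and $\kappa$, define
\begin{equation}\label{eq:D}
D^\pm_{i,m}=\pm\frac{(\varphi^iM_i)_m}{\varphi^i_m}
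+\kappa\sum_jq_{ij}\Bigl(\frac{\varphi^j_m}{\varphi^i_m}\Bigr)^{\pm1},
\qquad i\in[n],\ m\in I.
\end{equation}
All four theorems are proved by making these finitely many numbers negative,
with the upper sign for stability and the lower sign for instability.

\section{Recurrence}\label{sec:rec}

\subsection{Fast Switching}

Under fast switching, stability of the averaged matrix suffices. No assumption
is made on the kinetics beyond \eqref{eq:drift}.

\begin{theorem}\label{thm:fast-rec}
In the SAL Setting, let $v\in\RR^d_{>0}$ satisfy $vM\in\RR^d_{<0}$. Then
$Z_\kappa$ converges exponentially fast for all sufficiently large $\kappa$.
\end{theorem}

We use two lemmas. The first is a criterion valid for any $\kappa$.

\begin{lemma}\label{lem:rec}
If there are weights on $[d]$ for which every $D^+_{i,m}$ is negative, then
$Z_\kappa$ converges exponentially fast.
\end{lemma}

\begin{proof}
The function $V(x,i)=1+\varphi^i\cdot x$ has finite sublevel sets, and
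\eqref{eq:drift} gives
\[
\cL_\kappa V(x,i)=\sum_{m=1}^dD^+_{i,m}\,\varphi^i_mx_m+o(\|x\|).
\]
So there is $c>0$ with $\cL_\kappa V\le-cV$ outside a finite set, and Theorem
\ref{thm:A} applies.
\end{proof}

The second lemma supplies the weights, here and in Section \ref{sec:trans}.

\begin{lemma}\label{lem:fast}
Let $v\in\RR^d_{\ge0}$ be nonzero, with support $I$. There are weights on $I$,
depending on $\kappa$, such that for all $i\in[n]$, all $m\in I$ and both signs,
\[
\lim_{\kappa\to\infty}D^\pm_{i,m}=\pm\frac{(vM)_m}{v_m}.
\]
\end{lemma}

\begin{proof}
Since $Q$ is irreducible, its left null space is spanned by $w$, so its range
is $w^\perp$. As $\sum_iw_i(M-M_i)=0$, for each $m\in I$ we can therefore find
real numbers $u^1_m,\dots,u^n_m$ with
\[
\sum_jq_{ij}u^j_m=\frac{(vM)_m-(vM_i)_m}{v_m}\qquad\text{for all }i\in[n].
\]
Put $\varphi^i_m=v_me^{u^i_m/\kappa}$ for $m\in I$, and $\varphi^i_m=0$
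otherwise. As $\kappa\to\infty$ we have $\varphi^i\to v$, so the first term of
\eqref{eq:D} tends to $\pm(vM_i)_m/v_m$. Because $\sum_jq_{ij}=0$, the second
term is
\[
\sum_jq_{ij}\,\kappa\bigl(e^{\pm(u^j_m-u^i_m)/\kappa}-1\bigr)
\longrightarrow\pm\sum_jq_{ij}u^j_m.
\]
The two limits add up to $\pm(vM)_m/v_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast-rec}]
With the weights of Lemma \ref{lem:fast}, every $D^+_{i,m}$ is negative for
large $\kappa$. Apply Lemma \ref{lem:rec}.
\end{proof}

\subsection{Slow Switching}

Under slow switching, the hypothesis is placed on each network separately.

\begin{theorem}\label{thm:slow-rec}
In the SAL Setting, let $v^1,\dots,v^n\in\RR^d_{>0}$ satisfy
$v^iM_i\in\RR^d_{<0}$ for every $i$. Then $Z_\kappa$ converges exponentially
fast for all sufficiently small $\kappa>0$.
\end{theorem}

\begin{proof}
Take $\varphi^i=v^i$. Then $D^+_{i,m}\to(v^iM_i)_m/v^i_m<0$ as $\kappa\to0$, and
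Lemma \ref{lem:rec} applies.
\end{proof}

\section{Transience}\label{sec:trans}

\subsection{Fast Switching}

For instability the kinetics are restricted, but the vector $v$ may have zero
entries.

\begin{theorem}\label{thm:fast-trans}
In the SAL Setting, let every $\cR_i$ be at-most-monomolecular with mass-action
kinetics. Let $v\in\RR^d_{\ge0}$ satisfy $(vM)_m>0$ for all $m\in\supp(v)$.
Then, for all sufficiently large $\kappa$, every state $(x,i)$ with
$\supp(x)\cap\supp(v)\ne\varnothing$ is evanescent for $Z_\kappa$.
\end{theorem}

The following counterpart of Lemma \ref{lem:rec} is the main step of the paper.

\begin{lemma}\label{lem:trans}
Let every $\cR_i$ be at-most-monomolecular with mass-action kinetics, and
suppose there are weights on $I$ for which every $D^-_{i,m}$ is negative. Then
there is $\varepsilon>0$ such that, for all $(x,i)$,
\[
\PP_{(x,i)}\bigl(\|X(t)\|\to\infty\bigr)\ge
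1-\frac1{1+\varepsilon\,\varphi^i\cdot x}.
\]
In particular, $(x,i)$ is evanescent whenever $\supp(x)$ meets $I$.
\end{lemma}

\begin{proof}
Let $k_{i,m,y'}x_m$ be the rate of the reaction $e_m\to y'$ in $\cR_i$. Taking
$x$ to be a large multiple of $e_m$ in \eqref{eq:drift} shows that
$M_ie_m=\sum_{y'}k_{i,m,y'}(y'-e_m)$. For $m\in I$ put
\[
s_{i,m}=\frac1{\varphi^i_m}\sum_{y'}k_{i,m,y'}
\bigl(\varphi^i\cdot(y'-e_m)\bigr)^2 .
\]
Multiplying all the weights by $\varepsilon>0$ leaves $D^-_{i,m}$ unchanged and
multiplies $s_{i,m}$ by $\varepsilon$. We do this with $\varepsilon$ so small
that
\begin{equation}\label{eq:small}
D^-_{i,m}+s_{i,m}<0\qquad\text{for all }i\in[n],\ m\in I,
\end{equation}
and from now on $\varphi^i$ denotes the scaled weights. Let
\[
F(x,i)=\frac1{1+\varphi^i\cdot x}.
\]
Fix $(x,i)$ and write $a=1+\varphi^i\cdot x$. We bound the two parts of
$a^2\cL_\kappa F(x,i)$.

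\emph{Switches.} By the Cauchy--Schwarz inequality,
\[
a^2F(x,j)=\frac{\bigl(1+\sum_{m\in I}\varphi^i_mx_m\bigr)^2}
{1+\sum_{m\in I}\varphi^j_mx_m}
\le1+\sum_{m\in I}\frac{(\varphi^i_m)^2}{\varphi^j_m}\,x_m,
\]
with equality when $j=i$. Multiply by $\kappa q_{ij}$, which is non-negative for
$j\ne i$, and sum over $j$. The constant terms cancel, so the switches
contribute at most
\[
\sum_{m\in I}\varphi^i_mx_m\cdot\kappa\sum_jq_{ij}\frac{\varphi^i_m}{\varphi^j_m}.
\]

\emph{Reactions.} A reaction $y\to y'$ with positive rate at $x$ changes $a$ to
$a+\Delta\ge1$, where $\Delta=\varphi^i\cdot(y'-y)$. If $y=0$, or $y=e_m$ with
$m\notin I$, then $\Delta=\varphi^i\cdot y'\ge0$, so the reaction does not
increase $F$ and can be dropped. For the other reactions we use
\[
a^2\Bigl(\frac1{a+\Delta}-\frac1a\Bigr)=-\Delta+\frac{\Delta^2}{a+\Delta}
\le-\Delta+\Delta^2 .
\]
Multiplying by the rates and summing, the reactions contribute at most
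\[
\sum_{m\in I}\varphi^i_mx_m
\Bigl(-\frac{(\varphi^iM_i)_m}{\varphi^i_m}+s_{i,m}\Bigr).
\]

Adding the two bounds gives
\[
a^2\cL_\kappa F(x,i)\le\sum_{m\in I}\varphi^i_mx_m
\bigl(D^-_{i,m}+s_{i,m}\bigr).
\]
By \eqref{eq:small}, $\cL_\kappa F\le0$ at every state, with strict inequality
wherever $F<1$. Theorem \ref{thm:B} now gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast-trans}]
If $v=0$ there is nothing to prove. Otherwise, with the weights of Lemma
\ref{lem:fast}, $D^-_{i,m}\to-(vM)_m/v_m<0$ as $\kappa\to\infty$. Apply Lemma
\ref{lem:trans}.
\end{proof}

\subsection{Slow Switching}

The same lemma gives the last of the four theorems.

\begin{theorem}\label{thm:slow-trans}
In the SAL Setting, let every $\cR_i$ be at-most-monomolecular with mass-action
kinetics. Let $v^1,\dots,v^n\in\RR^d_{\ge0}$ have a common support $I$ and
satisfy $(v^iM_i)_m>0$ for all $i\in[n]$ and $m\in I$. Then, for all
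sufficiently small $\kappa>0$, every state $(x,i)$ with
$\supp(x)\cap I\ne\varnothing$ is evanescent for $Z_\kappa$.
\end{theorem}

\begin{proof}
We may assume $I\ne\varnothing$. Take $\varphi^i=v^i$. Then
$D^-_{i,m}\to-(v^iM_i)_m/v^i_m<0$ as $\kappa\to0$, and Lemma \ref{lem:trans}
applies.
\end{proof}

\section{Examples}\label{sec:ex}

Both examples have mass-action kinetics and two environments, which switch at
rate $\kappa$ in each direction. The first shows that Lemmas \ref{lem:rec} and
\ref{lem:trans} give explicit ranges of $\kappa$.

\begin{example}
The model in Figure 1 of \cite{CHX} is at-most-monomolecular, with
\[
M_1=\begin{pmatrix}-1&3.96\\0.04&-1\end{pmatrix},\qquad
M_2=\begin{pmatrix}-1&0.04\\3.96&-1\end{pmatrix}.
\]
Take $\varphi^1=(1,r)$ and $\varphi^2=(r,1)$. Then
\begin{align*}
D^\pm_{1,1}=D^\pm_{2,2}&=\pm(0.04r-1)+\kappa(r^{\pm1}-1),\\
D^\pm_{1,2}=D^\pm_{2,1}&=\pm(3.96/r-1)+\kappa(r^{\mp1}-1).
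\end{align*}
For $r=4$, the upper signs give $3\kappa-0.84$ and $-0.01-0.75\kappa$. So the
process converges exponentially fast when $\kappa<0.28$. For $\kappa\ge3$ and
$r=\kappa/(\kappa-1)\le3/2$, the lower signs give $-0.04r$ and
$1+r-3.96/r\le-0.14$. So every state with $x\ne0$ is evanescent when
$\kappa\ge3$.
\end{example}

The common support in Theorem \ref{thm:slow-trans} was used in the
Cauchy--Schwarz step. Conjecture 43 of \cite{CHX} asks for the same conclusion,
with $I=\bigcap_i\supp(v^i)$, when the supports may differ and $(v^iM_i)_m>0$ on
$\supp(v^i)$. The next example shows that this fails in general.

\begin{example}
Consider
\[
\cR_1\colon\ S_2\xrightarrow{1}S_1\xrightarrow{1}2S_1,\quad S_3\xrightarrow{2}0,
\qquad\qquad
\cR_2\colon\ S_2\xrightarrow{1}S_3\xrightarrow{1}2S_3,\quad S_1\xrightarrow{2}0.
\]
The vectors $v^1=(2,1,0)$ and $v^2=(0,1,2)$ satisfy $v^iM_i=v^i$, and both
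supports contain $2$. However, $S_2$ is consumed and never produced, so it
disappears in finite time. Restart the process at that time, in a state $(x,i)$,
and let $T_j(t)$ be the time spent in environment $j$ up to time $t$. Given the
path of $J$, the counts $X_1$ and $X_3$ are linear birth and death processes
with means
\[
x_1e^{T_1(t)-2T_2(t)}\qquad\text{and}\qquad x_3e^{T_2(t)-2T_1(t)}.
\]
Almost surely $T_j(t)/t\to1/2$, so both means tend to $0$. Since $0$ is
absorbing for both counts, they die out almost surely. Thus no state is
evanescent, for any $\kappa>0$.
\end{example}

\section{Intermediate Switching}\label{sec:inter}

To obtain models with many phase transitions, \cite{CHX} carries out a third
drift estimate, for environments that switch quickly within groups and slowly
between groups (Proposition 38 there). That result is the case of two
$2\times2$ blocks in the following consequence of our lemmas.

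\begin{prop}
In the SAL Setting, let every $\cR_i$ be at-most-monomolecular with mass-action
kinetics. Let $Q=Q_0+\delta Q_1$, where $Q_1$ is an irreducible rate matrix and
$Q_0$ is a block diagonal rate matrix with irreducible blocks. For each block,
let $A$ be the average of its matrices $M_i$ under its stationary distribution,
and suppose that $vA\in\RR^d_{>0}$ for some $v\in\RR^d_{>0}$, which may depend
on the block. If $\kappa$ is large enough and then $\delta>0$ is small enough,
every state with $x\ne0$ is evanescent.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:fast} to each block. For large $\kappa$ this gives weights
on $[d]$ for which every $D^-_{i,m}$, computed with $\delta=0$, is negative.
With $\kappa$ and the weights fixed, these numbers remain negative for small
$\delta$. Apply Lemma \ref{lem:trans}.
\end{proof}

\appendix
\section*{Appendix}
\subsection*{Lyapunov function results}

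Throughout, $Z$ is a continuous-time Markov chain on a countable set $\mathbb S$,
with generator $\cL$ and finitely many possible jumps from each state. We quote
two criteria.

\begin{theorem*}[{\cite[Theorems 2.1 and 7.1]{MT}}]
Let $V:\mathbb S\to[0,\infty)$ have finite sublevel sets. If $\cL V\le CV$ for a
constant $C\ge0$, then $Z$ is non-explosive. If $Z$ is irreducible and
$\cL V\le-cV+b$ for constants $c>0$ and $b$, then $Z$ is exponentially ergodic.
\end{theorem*}

The next statement is a form of \cite[Theorem 48]{CHX}, with a shorter proof.

\begin{theorem}\label{thm:A}
Let $Z$ be non-explosive, and let $V:\mathbb S\to[1,\infty)$ have finite
sublevel sets. If $\cL V\le-cV$ outside a finite set for some $c>0$, then $Z$
converges exponentially fast.
\end{theorem}

\begin{proof}
Choose a finite set $K$ and $b\ge0$ with $\cL V\le-cV+b\mathbf 1_K$. By the
quoted theorem, $Z$ is exponentially ergodic on each closed communicating class.

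Let $T$ be the set of states lying in no closed class. These states are
transient and $K\cap T$ is finite, so the function
\[
g(z)=\E_z\int_0^\infty\mathbf 1_{K\cap T}(Z(t))\,dt
\ \le\ \sum_{y\in K\cap T}\int_0^\infty P_t(y,y)\,dt
\]
is bounded. Conditioning on the first jump gives $\cL g=-\mathbf 1_K$ on $T$.
Put $W=V+bg$ and $\gamma=c/(1+b\sup g)$. Since $V\ge1$,
\[
\cL W\le-cV\le-\gamma W\qquad\text{on }T.
\]
By Dynkin's formula, localized at exit times from finite sets,
$e^{\gamma(t\wedge\tau)}W(Z(t\wedge\tau))$ is a non-negative supermartingale. As
$W\ge1$, we get $\E_z[e^{\gamma(t\wedge\tau)}]\le W(z)$. Now let $t\to\infty$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $Z$ be non-explosive, and let $F:\mathbb S\to[0,1]$ satisfy $\cL F\le0$
everywhere and $\cL F<0$ wherever $F<1$. Then, with probability at least
$1-F(z)$, the chain started at $z$ leaves every finite set for good.
\end{theorem}

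\begin{proof}
Let $(Y_k)$ be the jump chain, which stays put at absorbing states. Then
$F(Y_k)$ is a bounded supermartingale, so it converges almost surely to a limit
$F_\infty\ge0$ with $\E_z[F_\infty]\le F(z)$.

Almost surely, if a state $y$ is visited infinitely often, then so is every
state to which $y$ can jump. In that case $F$ equals $F_\infty$ at $y$ and at
all of these states. Thus $\cL F(y)=0$, which forces $F_\infty=F(y)=1$. Hence
\[
\PP_z(\text{some state is visited infinitely often})
\le\PP_z(F_\infty=1)\le F(z).
\]
Outside this event $(Y_k)$, and with it $Z$, leaves every finite set for good.
\end{proof}

\end{document}
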